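\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\W}{\mathcal W}
\newcommand{\Y}{\mathcal Y}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Exponential profiles for the intrinsic volumes of general convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Wills functional of a convex body is the generating function of its intrinsic volumes. We show that, for every convex body, its logarithm is a limit of explicit Gaussian widths. The $k$-th width is the expected value of a concave quadratic program that assigns a point of the body to each leaf of a branching random walk on the binary tree of depth $k$. The error is at most a universal constant times the Gaussian mean width divided by $\sqrt k$, in every dimension. This settles the exponential-profile conjecture of Kabluchko, Marynych, and Prochno in the following form. Under a tightness condition, a sequence of bodies with convergent volume rate has a profile if and only if these widths converge asymptotically, and the profile is then a Legendre transform of their limit. We verify the criterion for all rearrangement-invariant norms of vectors and matrices, for bodies defined by local convex constraints on Benjamini--Schramm convergent graphs, and for all bounded free spectrahedra. In each case the convergence of the volume rate is part of the conclusion.
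\end{abstract}

\maketitle

\section{Introduction}

A sequence of convex bodies $K_n$ of dimensions $d=d_n\to\infty$ has an \emph{exponential profile} if its intrinsic volumes satisfy
\begin{equation}\label{eq:profile}
\lim_{n\to\infty}\frac1d\log V_{\lfloor\alpha d\rfloor}(K_n)=g(\alpha)\in\R,
\qquad 0\le\alpha\le1.
\end{equation}
Kabluchko, Marynych, and Prochno \cite[Conjecture~2.19]{KMP} conjectured that every sufficiently regular sequence for which $d^{-1}\log\Vol(K_n)$ has a finite limit has a concave profile. They proved this for $\ell_p$ balls and regular simplices, and Sadok \cite{Sadok} proved it for Orlicz balls. Earlier, Jog and Anantharam \cite{JA} had obtained profiles for the typical sets of log-concave laws on the line. All these proofs use a product structure in the coordinates. The conjecture leaves the meaning of regularity open. Some condition is needed, since one may alternate between cubes and balls of equal volume.

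In this paper we give a formula for the profile that needs no product structure, and we identify the condition. Put
\[
\W(K)=\log\sum_{j=0}^d(2\pi)^{-j/2}V_j(K).
\]
The function $s\mapsto\W(sK)$ determines each $V_j(K)$ up to a factor $d+1$. Our main result, Theorem~\ref{thm:main}, states that every convex body satisfies
\[
|\W(K)-\overline w_k(K)|\le18\,\W(K/\sqrt k)\le\frac{18\,V_1(K)}{\sqrt{2\pi k}},
\qquad k\ge1.
\]
Here $\overline w_k(K)$ is the expected maximum of a Gaussian process on $K^{2^k}$ with a quadratic penalty, after optimal centering of $K$. The covariance and the penalty come from the binary tree of depth $k$ and do not depend on $K$. The functional $\W$ is the logarithm of an exponential moment and is governed by rare events, whereas $\overline w_k$ is an ordinary expectation. Thus the exponential rates of all intrinsic volumes are determined by the typical behavior of the body against a bounded number of Gaussian vectors.

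Theorem~\ref{thm:profile} turns this into a necessary and sufficient condition for \eqref{eq:profile}, under a tightness assumption that excludes a jump of $g$ at $0$. Proposition~\ref{prop:criterion} shows that the condition follows from a law of large numbers for the nearest-point projections onto $K_n$. Theorem~\ref{thm:classes} verifies it for three classes. The first consists of the unit balls of all rearrangement-invariant norms on vectors and matrices, including Orlicz, Lorentz, and Schatten balls. The second consists of bodies defined by local convex constraints on bounded-degree graphs. The third consists of the solution sets of linear matrix inequalities in several large matrices.

The proof has two steps. We first write $\W(K)$ exactly as the maximum of a concave quadratic functional over $K$-valued Brownian martingales. We then replace the Brownian filtration by a binary tree. An optimizer on the tree sees all the noise in advance, and the main point is that this gains little, with a bound free of the dimension.

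The closest general results determine $\W$ less precisely. McMullen \cite{McMullen} and Vitale \cite{Vitale} bound it above and below by Gaussian widths, and Mourtada \cite{Mourtada} characterizes it up to universal constant factors, see also \cite{PZ}. Constant factors in $\W$ change the profile. Our first step is a dual form of the Bou\'e--Dupuis formula \cite{BD,Lehec}. A martingale duality of a similar kind appears for spin glasses in \cite{Mourrat}. Scenario trees are a standard device in stochastic programming \cite{SDR}, and branching Gaussian fields were used to study algorithms for spin glasses in \cite{HS}. The use of convexity and contracting iterations to prove the existence of limiting free energies is known for matrix models with convex potentials \cite{GS,Jekel,GJNP}. The volume rate was known for several families of norms \cite{SR,KP,MP}, and for the fractional stable set polytope of regular graphs of large girth \cite{GR}. To our knowledge, its existence in the full second and third classes is new.

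\section{Setup and main results}

\subsection{Notation and preliminaries}

\emph{General notation.}
$\HH$ is a Euclidean space of dimension $d$ with norm $|\cdot|$, and $G$ is a standard Gaussian vector in $\HH$ with law $\gamma$. A convex body is compact and convex with nonempty interior. The nearest-point projection $\Pi_K$ onto a closed convex set is $1$-Lipschitz.

\emph{The Wills functional.}
Integrating Steiner's formula gives the identities of Hadwiger and Vitale \cite{Hadwiger,Vitale},
\begin{equation}\label{eq:wills}
e^{\W(K)}=(2\pi)^{-d/2}\int_\HH e^{-\dist(x,K)^2/2}\dd x=\E\,e^{f_K(G)},
\qquad f_K(x)=\max_{y\in K}\Bigl\{\ip xy-\frac{|y|^2}2\Bigr\}.
\end{equation}
We also use $\E\max_{y\in K}\ip Gy=V_1(K)/\sqrt{2\pi}$ and the log-concavity of $j\mapsto V_j(K)$ \cite{McMullen}.

\emph{The Bou\'e--Dupuis formula.}
Let $(B_t)_{0\le t\le1}$ be a Brownian motion in $\HH$ with natural filtration $(\F_t)$. If $f$ is Lipschitz and bounded below, then
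\begin{equation}\label{eq:BD}
\log\E\,e^{f(B_1)}=\sup_u\E\Bigl[f\Bigl(B_1+\int_0^1u_t\dd t\Bigr)-\frac12\int_0^1|u_t|^2\dd t\Bigr],
\end{equation}
where $u$ ranges over square-integrable progressively measurable processes, see \cite{BD} and \cite[Theorem~9]{Lehec}.

\subsection{Branching widths}

Fix $k\ge1$. Attach an independent standard Gaussian vector $G_u\in\HH$ to each binary word $u$ of length $1,\ldots,k$. For a leaf $v\in\{0,1\}^k$, let $v|l$ be its prefix of length $l$ and put
\[
S_v=\frac1{\sqrt k}\sum_{l=1}^kG_{v|l}.
\]
On families $y=(y_v)\in\HH^{2^k}$ we use the inner product $\ip yz_k=2^{-k}\sum_v\ip{y_v}{z_v}$ and its norm $\|\cdot\|$. For $0\le l\le k$, let $(P_ly)_v$ be the average of $y_{v'}$ over the leaves with $v'|l=v|l$, and put $P_{-1}=0$. These are nested orthogonal projections. Define
\begin{equation}\label{eq:T}
T(y)=\ip Sy_k-\frac1{2k}\sum_{l=-1}^{k-1}\|y-P_ly\|^2,
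\qquad w_k(K)=\E\max_{y\in K^{2^k}}T(y).
\end{equation}
We call $w_k(K)$ the $k$-th \emph{branching width}. Its translation-invariant version is $\overline w_k(K)=\sup_{a\in\HH}w_k(K-a)$.

\subsection{Main results}

\begin{theorem}[Branching formula]\label{thm:main}
Let $K\subseteq\HH$ be nonempty, compact, and convex. There is a point $b\in K$, with $b=0$ if $K=-K$, such that for every $k\ge1$,
\begin{equation}\label{eq:main}
\W(K)-5\,\W(K/\sqrt k)-\frac{|b|^2}{2k}\le w_k(K)\le\W(K)+18\,\W(K/\sqrt k).
\end{equation}
Moreover,
\begin{equation}\label{eq:mainbar}
|\W(K)-\overline w_k(K)|\le18\,\W(K/\sqrt k)\le\frac{18\,V_1(K)}{\sqrt{2\pi k}}.
\end{equation}
\end{theorem}

For convex bodies $K_n\subseteq\HH_n$ with $d=\dim\HH_n\to\infty$, consider the following endpoint conditions.
\begin{enumerate}[label=\textnormal{(K\arabic*)},start=0]
\item $\lim_{s\downarrow0}\limsup_n d^{-1}\W(sK_n)=0$.
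\item $\lim_{s\to\infty}\liminf_n d^{-1}\log\gamma\bigl(s(K_n\cap-K_n)\bigr)=0$.
\end{enumerate}
Condition (K0) holds if $V_1(K_n)=O(d)$. In particular it holds if $K_n$ is \emph{bounded}, by which we mean $\max_{x\in K_n}|x|=O(\sqrt d)$. It is necessary for uniform convergence to a continuous profile, since then $d^{-1}\W(\sqrt{2\pi}sK_n)\to\max_\alpha\{g(\alpha)+\alpha\log s\}$ and $g(0)=0$. Condition (K1) holds, for example, if $K_n$ contains a centered cube of fixed side length.

\begin{theorem}[Exponential profile]\label{thm:profile}
Assume \textnormal{(K0)}. Assume also that $d^{-1}\log\Vol(K_n)$ has a finite limit or that \textnormal{(K1)} holds.
\begin{enumerate}[label=\textnormal{(\roman*)},nosep]
\item The sequence has an exponential profile if and only if, for every $s>0$,
\begin{equation}\label{eq:regular}
\lim_{k\to\infty}\Bigl(\limsup_{n\to\infty}\frac{\overline w_k(sK_n)}d-\liminf_{n\to\infty}\frac{\overline w_k(sK_n)}d\Bigr)=0.
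\end{equation}
\item In that case $\Lambda(s)=\lim_k\limsup_nd^{-1}\overline w_k(sK_n)$ exists, the profile is concave, and
\begin{equation}\label{eq:g}
g(\alpha)=\frac\alpha2\log(2\pi)+\inf_{s>0}\{\Lambda(s)-\alpha\log s\},\qquad0\le\alpha<1.
\end{equation}
\item If \eqref{eq:regular} and \textnormal{(K1)} hold, then \eqref{eq:g} also holds at $\alpha=1$, the function $g$ is continuous on $[0,1]$, and
\begin{equation}\label{eq:uniform}
\lim_{n\to\infty}\max_{0\le j\le d}\Bigl|\frac1d\log V_j(K_n)-g\bigl(\tfrac jd\bigr)\Bigr|=0.
\end{equation}
\end{enumerate}
For bounded or origin-symmetric $K_n$, one may replace $\overline w_k$ by $w_k$ throughout.
\end{theorem}

\subsection{Three classes of bodies}

\emph{(A) Norm balls.}
Let $E$ be a rearrangement-invariant Banach function space on $(0,1)$ in the sense of \cite{BS}. Thus $L^\infty\subseteq E\subseteq L^1$ continuously, the norm has the Fatou property, and averaging over a finite partition is a contraction. For $x\in\R^n$, let $\sigma(x)$ be the step function on $(0,1)$ whose $n$ equal steps are the numbers $|x_i|$ in increasing order. For a complex $n\times n$ matrix $x$, use its singular values instead, and take $|x|^2=n\tr x^*x$. In both cases put $K_n=\{x:\|\sigma(x)\|_E\le1\}$.

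\emph{(B) Local constraints on graphs.}
Let $\Gamma_n$ be graphs with $d\to\infty$ vertices, uniformly bounded degrees, and vertex colors from a finite set. Assume Benjamini--Schramm convergence: for each radius, the proportion of vertices whose ball has a given rooted colored isomorphism type converges. Fix a radius $r$. For each type of rooted $r$-ball, fix a convex body in the space of real functions on that ball. We require it to contain $0$ in its interior and to be invariant under the automorphisms of the rooted ball. Let $C_v$ be the body for the ball around $v$, and let $x[v]$ be the restriction of $x\in\R^d$ to this ball. Put
\[
K_n=\{x\in\R^d:x[v]\in C_v\text{ for every vertex }v\}.
\]
An example, up to translation, is $\{x\in[0,1]^d:x_u+x_v\le1\text{ for all edges }uv\}$.

\emph{(C) Free spectrahedra.}
Fix Hermitian $q\times q$ matrices $A_1,\ldots,A_m$. Let $\HH_n$ consist of the $m$-tuples $X$ of Hermitian $n\times n$ matrices, with $|X|^2=n\sum_i\tr X_i^2$ and $d=mn^2$. Put
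\[
K_n=\{X\in\HH_n:L(X)\preceq I\},\qquad L(X)=\sum_{i=1}^mA_i\otimes X_i,
\]
and assume that $K_1\subseteq\R^m$ is compact.

\begin{theorem}[Three classes]\label{thm:classes}
Every sequence in class \textnormal{(A)}, \textnormal{(B)}, or \textnormal{(C)} has a continuous concave profile, the convergence \eqref{eq:uniform} holds, and $g$ is given on $[0,1]$ by \eqref{eq:g} with $\Lambda(s)=\lim_k\lim_nd^{-1}w_k(sK_n)$. In particular, $d^{-1}\log\Vol(K_n)$ converges. In class \textnormal{(B)}, the profile depends on the graphs only through their Benjamini--Schramm limit.
\end{theorem}

\section{The exact martingale formula}

Fix a nonempty compact convex set $K$. Let $\Y(K)$ be the set of $\F_1$-measurable random vectors with values in $K$. It is convex and weakly compact in $L^2$. For $Y\in L^2$, write $Y_t=\E[Y\mid\F_t]$, and let $\nu_Y$ be the measure on $(0,1]$ with $\nu_Y((0,t])=\E|Y_t-Y_0|^2$. Put
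\[
J(Y)=\E\ip{B_1}Y-\frac12\int_0^1\E|Y-Y_t|^2\dd t=\E\ip{B_1}Y-\frac12\int t\,\nu_Y(\mathrm dt).
\]

\begin{proposition}[Martingale formula]\label{prop:mart}
We have $\W(K)=\max_{Y\in\Y(K)}J(Y)$.
\end{proposition}

\begin{proof}
Both sides are translation invariant, so we may assume $0\in K$. Then $f_K$ is nonnegative and Lipschitz. For every $\F_1$-measurable $X\in L^2$,
\[
\E f_K(X)=\max_{Y\in\Y(K)}\E\bigl[\ip XY-\tfrac12|Y|^2\bigr],
\]
with equality at $Y=\Pi_KX$. Insert this in \eqref{eq:BD}. Since $u$ is adapted, $\E\ip{u_t}Y=\E\ip{u_t}{Y_t}$. For fixed $Y$, the supremum over $u$ is therefore attained at $u_t=Y_t$, and it equals
\[
\E\ip{B_1}Y-\frac12\E|Y|^2+\frac12\int_0^1\E|Y_t|^2\dd t=J(Y).
\]
Now use \eqref{eq:wills}. The maximum is attained because $J$ is concave and continuous on $L^2$.
\end{proof}

The formula immediately gives
\begin{equation}\label{eq:sub}
\W(K)\le V_1(K)/\sqrt{2\pi},\qquad\W(\lambda K)\le\lambda\,\W(K)\quad(\lambda\ge1).
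\end{equation}
Applying it on the time interval $[0,\delta]$ and using Brownian scaling, we also obtain
\begin{equation}\label{eq:scaling}
\E\ip{B_\delta}{Y_\delta}-\frac12\int_{(0,\delta]}t\,\nu_Y(\mathrm dt)\le\W(\sqrt\delta K),
\qquad Y\in\Y(K),\quad0<\delta\le1.
\end{equation}

The next lemma bounds the variance that a maximizer accumulates at early times. For a bounded Borel function $\theta$ on $(0,1]$ with $\theta(t)\ge t$, and for $c\ge0$, put
\[
J_{\theta,c}(Y)=\E\ip{B_1}Y-\frac12\int\theta\dd\nu_Y-\frac c2|Y_0|^2.
\]
This is again a continuous concave quadratic functional.

\begin{lemma}[Averaging out the initial noise]\label{lem:average}
Let $Y$ maximize $J_{\theta,c}$ on $\Y(K)$, and let $0<\delta\le1$. There is $Y'\in\Y(K)$ with $Y_0'=Y_0$ and $\nu_{Y'}\le\mathbf 1_{(\delta,1]}\nu_Y$ such that
\begin{equation}\label{eq:average}
\frac12\int_{(0,\delta]}\theta\dd\nu_Y\le J_{\theta,c}(Y)-J_{\theta,c}(Y')\le\W(\sqrt\delta K).
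\end{equation}
Moreover,
\begin{equation}\label{eq:late}
\delta\,\nu_Y((\delta,1])\le4\,\W(\sqrt\delta K).
\end{equation}
\end{lemma}

\begin{proof}
\emph{The averaged vector.}
Let $\mathcal G=\sigma(B_t-B_\delta:t\ge\delta)$ and $Y'=\E[Y\mid\mathcal G]$. Convexity gives $Y'\in\Y(K)$. By independence of increments, $Y_t'=Y_0$ for $t\le\delta$, and conditioning on $\mathcal G$ commutes with conditioning on $\F_t$. Hence $Y'_t-Y'_{t'}=\E[Y_t-Y_{t'}\mid\mathcal G]$, which gives the bound on $\nu_{Y'}$. Also $\E\ip{B_1}{Y'}=\E\ip{B_1-B_\delta}Y$. Therefore
\[
J_{\theta,c}(Y)-J_{\theta,c}(Y')\le\E\ip{B_\delta}{Y_\delta}-\frac12\int_{(0,\delta]}\theta\dd\nu_Y,
\]
and \eqref{eq:scaling} gives the upper bound in \eqref{eq:average}.

\emph{Strong concavity.}
Expand $J_{\theta,c}$ around its maximizer $Y$. The linear term in the direction $Y'-Y$ is nonpositive, so
\[
J_{\theta,c}(Y)-J_{\theta,c}(Y')\ge\frac12\int\theta\dd\nu_{Y-Y'}.
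\]
Since $\nu_{Y-Y'}=\nu_Y$ on $(0,\delta]$, the lower bound follows.

\emph{The remaining variance.}
For $z\ge\delta$, apply \eqref{eq:average} with $\min(z,1)$ in place of $\delta$, and then \eqref{eq:sub}. This gives $\int_{t\le z}t\,\nu_Y(\mathrm dt)\le2\sqrt{z/\delta}\,\W(\sqrt\delta K)$. Writing $1=t\int_t^\infty z^{-2}\dd z$, we get
\[
\nu_Y((\delta,1])\le\int_\delta^\infty2\sqrt{z/\delta}\;\W(\sqrt\delta K)\,\frac{\mathrm dz}{z^2}=\frac4\delta\,\W(\sqrt\delta K).\qedhere
\]
\end{proof}

\section{From martingales to the binary tree}

Throughout this section, $\tau=1/k$ and $\omega=\W(\sqrt\tau K)$. With the convention $Y_{-\tau}=0$, put
\[
J_k(Y)=\E\ip{B_1}Y-\frac\tau2\sum_{l=-1}^{k-1}\E|Y-Y_{l\tau}|^2,
\qquad a_k=\max_{\Y(K)}J_k.
\]
Then $J_k=J_{\theta,\tau}$, where $\theta(t)=(l+1)\tau$ for $(l-1)\tau<t\le l\tau$. In particular, $0\le\theta(t)-t\le2\tau$.

\subsection{Discrete time}

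\begin{lemma}[Time discretization]\label{lem:discrete}
If $b$ is the mean of a maximizer of $J$, then
\[
\W(K)-5\omega-\frac\tau2|b|^2\le a_k\le\W(K).
\]
Every maximizer $Y$ of $J_k$ satisfies $\tau\,\E|Y-Y_0|^2\le5\omega$.
\end{lemma}

\begin{proof}
The upper bound holds because $J_k\le J$. For the lower bound, apply Lemma~\ref{lem:average} with $\delta=\tau$ to the maximizer of $J$. The resulting $Y'$ has mean $b$ and satisfies $J(Y')\ge\W(K)-\omega$ and $\tau\nu_{Y'}((0,1])\le4\omega$. Hence
\[
J_k(Y')\ge J(Y')-\tau\nu_{Y'}((0,1])-\frac\tau2|b|^2\ge\W(K)-5\omega-\frac\tau2|b|^2.
\]
For a maximizer $Y$ of $J_k$, we have $\theta=2\tau$ on $(0,\tau]$, so \eqref{eq:average} gives $\tau\nu_Y((0,\tau])\le\omega$. Adding \eqref{eq:late} proves the last assertion.
\end{proof}

\subsection{The gain from anticipation}

\begin{proposition}[Tree comparison]\label{prop:tree}
If $Y$ maximizes $J_k$, then
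\[
a_k\le w_k(K)\le a_k+\frac72\,\tau\,\E|Y-Y_0|^2.
\]
\end{proposition}

\begin{proof}
\emph{Running the maximizer along each branch.}
Attach to the words $u$ independent Brownian motions $\beta^u$ on $[0,\tau]$ with $\beta^u_\tau=\sqrt\tau G_u$. For a leaf $v$, concatenate $\beta^{v|1},\ldots,\beta^{v|k}$. The result is a Brownian motion $B^v$ with $B_1^v=S_v$. For $0\le l\le k$, let $y^l_v$ be the functional $Y_{l\tau}$ evaluated on $B^v$. It depends on $v$ only through $v|l$, so $P_ly^l=y^l$. Put $y^{-1}=0$, $y^*=y^k\in K^{2^k}$, and $D^m=y^m-y^{m-1}$ for $1\le m\le k$. The difference between the tree average and the conditional expectation is
\[
e^l=P_ly^*-y^l=\sum_{m>l}P_lD^m\quad(0\le l\le k-1),\qquad e^{-1}=0.
\]

\emph{Size of the differences.}
The vector $D^m_v$ depends on $v$ only through $u=v|m$. It is a function of the motions attached to $u$ and its prefixes, and it has mean zero given all motions other than $\beta^u$. Hence the vectors belonging to distinct words, of equal or different lengths, are orthogonal in $L^2$. Put $\rho_m=\E|Y_{m\tau}-Y_{(m-1)\tau}|^2$, so that $\sum_m\rho_m=\E|Y-Y_0|^2$. For $l<m$, each component of $P_lD^m$ averages $2^{m-l}$ orthogonal vectors. Thus $\E\|P_lD^m\|^2=2^{l-m}\rho_m$, and terms with different $m$ are orthogonal. Consequently,
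\begin{equation}\label{eq:e}
\sum_l\E\|e^l\|^2\le\sum_m\rho_m,
\qquad
\E\Bigl\|\sum_le^l\Bigr\|^2\le\Bigl(\sum_{i\ge1}2^{-i/2}\Bigr)^2\sum_m\rho_m\le6\sum_m\rho_m.
\end{equation}

\emph{Lower bound.}
By Pythagoras, $\|y^*-y^l\|^2=\|y^*-P_ly^*\|^2+\|e^l\|^2$. The left side has expectation $\E|Y-Y_{l\tau}|^2$, and $\E\ip S{y^*}_k=\E\ip{B_1}Y$. Therefore
\begin{equation}\label{eq:Tstar}
\E\,T(y^*)=a_k+\frac\tau2\sum_l\E\|e^l\|^2.
\end{equation}
In particular, $w_k(K)\ge a_k$.

\emph{Upper bound.}
The $L^2$ gradient of $J_k$ at $Y$ is
\[
N=B_1-\tau\sum_{l=-1}^{k-1}(Y-Y_{l\tau}).
\]
Optimality gives $\E\ip N{\widetilde Y-Y}\le0$ for all $\widetilde Y\in\Y(K)$. Take $\widetilde Y=x$ on the event $\{\ip N{x-Y}>0\}$ and $\widetilde Y=Y$ elsewhere, for $x$ in a countable dense subset of $K$. It follows that, almost surely, $\ip N{x-Y}\le0$ for all $x\in K$.

Let $N^*_v$ be $N$ evaluated on $B^v$. The gradient of $T$ at $y^*$ is
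\[
S-\tau\sum_l(y^*-P_ly^*)=N^*+\tau\sum_le^l.
\]
Let $y\in K^{2^k}$ be arbitrary and put $z=y-y^*$. Then $\ip{N^*}z_k\le0$. Keeping only the term $l=-1$ of the quadratic part of $T$, we obtain
\[
T(y)-T(y^*)\le\tau\Bigl\langle\sum_le^l,z\Bigr\rangle_k-\frac\tau2\|z\|^2\le\frac\tau2\Bigl\|\sum_le^l\Bigr\|^2.
\]
Maximize over $y$, take expectations, and use \eqref{eq:e} and \eqref{eq:Tstar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:discrete} and Proposition~\ref{prop:tree} give \eqref{eq:main}, since $\frac72\cdot5<18$. If $K=-K$, the convex set of maximizers of $J$ is invariant under $Y(B)\mapsto-Y(-B)$, so it contains an element of mean zero. For general $K$, translating a maximizer shows that the lower bound in \eqref{eq:main} holds for $K-b$ without its last term. The upper bound holds for every translate. Together with \eqref{eq:sub}, this proves \eqref{eq:mainbar}.
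\end{proof}

\section{Inversion}

Write $\overline V_j=(2\pi)^{-j/2}V_j$. The following standard consequence of log-concavity recovers the coefficients from their generating function.

\begin{lemma}[Largest term]\label{lem:term}
For a convex body $K$ and $0\le j\le d$,
\[
\log\overline V_j(K)\le\inf_{s>0}\{\W(sK)-j\log s\}\le\log\overline V_j(K)+\log(d+1).
\]
\end{lemma}

\begin{proof}
The first inequality keeps one term of $e^{\W(sK)}=\sum_i\overline V_i(K)s^i$. The coefficients are positive and log-concave, so for some $s>0$ the $j$-th term is the largest. This gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Put
\[
\Lambda_n(s)=\frac{\W(sK_n)}d,\qquad
\Lambda_n^*(\alpha)=\inf_{s>0}\{\Lambda_n(s)-\alpha\log s\},\qquad
c_n=\frac1d\log\overline V_d(K_n).
\]
As a function of $\log s$, $\Lambda_n$ is convex with slopes in $[0,1]$. By (K0) and \eqref{eq:sub}, the sequence $\Lambda_n(s)$ is bounded for each $s$. Also $\Lambda_n^*(0)=0$ and $\Lambda_n^*(1)=c_n$.

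\emph{Reduction to $\Lambda_n$.}
By \eqref{eq:mainbar} and (K0),
\[
\limsup_n|\Lambda_n(s)-d^{-1}\overline w_k(sK_n)|\le18\limsup_n\Lambda_n(s/\sqrt k)\longrightarrow0
\qquad(k\to\infty).
\]
Thus \eqref{eq:regular} is equivalent to pointwise convergence of $\Lambda_n$, and the limit is then $\Lambda$. For bounded or origin-symmetric bodies, \eqref{eq:main} gives the same statement for $w_k$.

\emph{The volume under \textnormal{(K1)}.}
Let $L=K_n\cap-K_n$ and $\eta,s>0$. Put $z=x-\Pi_{sK_n}x$. If $z+G\in\eta sL$, then $x+G\in(1+\eta)sK_n$. By the symmetry of $L$, this event has probability
\[
e^{-|z|^2/2}\int_{\eta sL}\cosh\ip zy\,\gamma(\mathrm dy)\ge e^{-|z|^2/2}\gamma(\eta sL).
\]
Integrating in $x$ gives $\Vol((1+\eta)sK_n)\ge\gamma(\eta sL)\int e^{-\dist(x,sK_n)^2/2}\dd x$. By \eqref{eq:wills},
\[
c_n\le\Lambda_n(s)-\log s\le c_n+\log(1+\eta)-\frac1d\log\gamma(\eta sL).
\]
Suppose that $\Lambda_n\to\Lambda$ and that (K1) holds. Let $n\to\infty$, then $s\to\infty$, then $\eta\downarrow0$. We find that $c_n$ converges to the finite number $\Lambda^*(1)$, where $\Lambda^*(\alpha)=\inf_s\{\Lambda(s)-\alpha\log s\}$.

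\emph{Sufficiency.}
Suppose that $\Lambda_n\to\Lambda$. Under either hypothesis, $c_n$ has a finite limit $c\le\Lambda^*(1)$. We have
\[
\Lambda_n(s)-\alpha\log s\ge\max\{-\alpha\log s,\ c_n+(1-\alpha)\log s\}.
\]
For $\alpha$ in a compact subset of $(0,1)$, this confines the minimizers to a fixed compact interval. There $\Lambda_n\to\Lambda$ uniformly, by equicontinuity. Hence $\Lambda_n^*\to\Lambda^*$ locally uniformly on $(0,1)$. Moreover, $\Lambda^*(0)=0$ by (K0). Lemma~\ref{lem:term} now gives \eqref{eq:profile} and \eqref{eq:g}.

The function $\Lambda^*$ is finite, concave, and upper semicontinuous on $[0,1]$, hence continuous. Since $c\le\Lambda^*(1)$, the profile is concave on $[0,1]$. Under (K1), the concave functions $\Lambda_n^*$ converge to $\Lambda^*$ at every point of $[0,1]$. Such convergence to a continuous limit is uniform \cite[Lemma~5.4]{Sadok}, and (iii) follows from Lemma~\ref{lem:term}.

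\emph{Necessity.}
Suppose that the profile exists. By equicontinuity, every subsequence of $(\Lambda_n)$ has a further subsequence converging to some $\Lambda$. By the previous step, $g$ determines $\Lambda^*$ on $(0,1)$. Convexity in $\log s$ gives $\Lambda(s)=\sup_{0<\alpha<1}\{\Lambda^*(\alpha)+\alpha\log s\}$. So all subsequential limits coincide, and $\Lambda_n$ converges.
\end{proof}

\section{Convergence of the branching widths}

\subsection{A law of large numbers for projections}

A \emph{test space} is a vector space $\V$ of sequences $\xi=(\xi_n)$ of square-integrable random vectors $\xi_n\in\HH_n$ with two properties. It contains infinitely many independent sequences of standard Gaussian vectors, and $d^{-1}\E|\xi_n|^2$ converges to a finite limit for every $\xi\in\V$. Let $\overline\V$ be its closure under the seminorm $\limsup_n(d^{-1}\E|\xi_n|^2)^{1/2}$. By polarization, $d^{-1}\E\ip{\xi_n}{\xi'_n}$ converges for all $\xi,\xi'\in\overline\V$.

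We call uniformly Lipschitz maps $\Phi_n\colon\HH_n\to\HH_n$ \emph{admissible} if $(\Phi_n(\xi_n))\in\overline\V$ for all $\xi\in\V$. They then map $\overline\V$ into itself.

\begin{proposition}[Projection criterion]\label{prop:criterion}
If $0\in K_n$ and the projections $\Pi_{K_n}$ are admissible for some test space, then $d^{-1}w_k(sK_n)$ converges for all $k$ and $s$.
\end{proposition}

\begin{proof}
The projections onto $sK_n$ are admissible by scaling, and we may take the vectors $G_u$ from $\V$. We have $\nabla T(y)=S-Qy$, where
\[
Q=\sum_{m=0}^k\frac{m+1}k(P_m-P_{m-1})
\]
has spectrum in $[1/k,2]$. Hence $y\mapsto\Pi(y+\frac12\nabla T(y))$, with $\Pi$ the componentwise projection onto $sK_n$, is a contraction with ratio $1-1/(2k)$. Its fixed point is the maximizer $\hat y$ of $T$, and $T(\hat y)\ge T(0)$ gives $\|\hat y\|\le2k\|S\|$. The iterates started at $0$ have components in $\overline\V$, and they converge to $\hat y$ at a rate independent of $n$. So the components of $\hat y$ lie in $\overline\V$. Finally, $\E\,T(\hat y)$ is a fixed linear combination of expected inner products of elements of $\overline\V$.
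\end{proof}

\begin{lemma}[Penalization]\label{lem:penalty}
Let $0\in K_n=\{\varphi_n=0\}$, where $\varphi_n\ge0$ is convex and $\nabla\varphi_n$ is admissible. Suppose that for every $\varepsilon>0$ there is $C_\varepsilon$ such that
\begin{equation}\label{eq:error}
\dist(x,K_n)^2\le\varepsilon d+C_\varepsilon\varphi_n(x)\qquad\text{for all $n$ and $x$.}
\end{equation}
Then the projections $\Pi_{K_n}$ are admissible.
\end{lemma}

\begin{proof}
We omit the index $n$. Let $\xi\in\V$ and $\kappa>0$, and let $\zeta$ minimize $\frac12|y-\xi|^2+\kappa\varphi(y)$ over $y$. Gradient descent for this function contracts with a ratio independent of $n$, so $\zeta\in\overline\V$. Comparison with $\Pi_K\xi$ gives
\[
|\zeta-\xi|^2+2\kappa\varphi(\zeta)\le\dist(\xi,K)^2\le|\xi|^2.
\]
By \eqref{eq:error}, the distance $e=\dist(\zeta,K)$ satisfies $e^2\le\varepsilon d+C_\varepsilon|\xi|^2/(2\kappa)$. Also $|\Pi_K\zeta-\xi|\le\dist(\xi,K)+e$, and convexity of $K$ gives
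\[
|\Pi_K\zeta-\Pi_K\xi|^2\le|\Pi_K\zeta-\xi|^2-\dist(\xi,K)^2\le2e|\xi|+e^2.
\]
Thus $\zeta$ tends to $\Pi_K\xi$ in the seminorm as $\kappa\to\infty$.
\end{proof}

\subsection{Two test spaces}

\emph{Local fields.}
In class (B), let $\V$ consist of the fields whose value at $v$ is a Lipschitz function of finitely many independent Gaussian fields restricted to a ball of fixed radius around $v$. The function depends only on the type of the ball and is invariant under its automorphisms. Second moments converge by Benjamini--Schramm convergence. For vectors in class (A), we use this space on graphs without edges.

\emph{Matrix polynomials.}
In class (C), a standard Gaussian vector is a tuple of independent GUE matrices. Let $\V$ consist of the tuples of self-adjoint polynomials in finitely many such matrices. For matrices in class (A), write $x=X_1+iX_2$ and take $m=2$. We use Voiculescu's theorem \cite[Theorem~5.4.2]{AGZ}. It implies that, if $R_n$ is a self-adjoint matrix of fixed size with polynomial entries, then the moments of its empirical spectral law converge, in expectation and in probability, to those of a compactly supported law $\mu$. Thus $\V$ is a test space.

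For a Lipschitz function $h$ and a polynomial $p$, the expected normalized trace of $(h-p)(R_n)^2$ tends to $\int(h-p)^2\dd\mu$, which can be made arbitrarily small. Hence self-adjoint tuples formed linearly from the blocks of $h(R_n)$ lie in $\overline\V$. Recall also that $R\mapsto h(R)$ is Lipschitz in the Hilbert--Schmidt norm, with the same constant as $h$.

\subsection{Proof of Theorem~\ref{thm:classes}}

In each class the bodies are bounded or origin-symmetric. By Theorem~\ref{thm:profile} and Proposition~\ref{prop:criterion}, it suffices to verify (K0), (K1), and admissibility of the projections.

\emph{The endpoint conditions.}
The bodies in $\R^d$ contain a fixed cube. The matrix bodies contain a fixed operator-norm ball, and GUE matrices have norm at most $3$ with probability tending to one. This gives (K1).

Class (B) is bounded. In class (C), $(\ip{X_iu}u)_i\in K_1$ for every $X\in K_n$ and every unit vector $u$. So $\|X_i\|_{\rm op}\le b_0$ for a constant $b_0$, and this class is bounded too. In class (A), $\|\sigma(x)\|_{L^1}\le C$ on $K_n$. For matrices, trace duality gives $\E\max_{K_n}\ip Gx\le Cn^2\,\E\|G\|_{\rm op}=O(d)$. For vectors, and any $\lambda>0$,
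\[
f_{sK_n}(x)\le\lambda sCd+\frac12\sum_i(|x_i|-\lambda)_+^2,
\qquad\E\,e^{(|G_1|-\lambda)_+^2/2}\le1+\frac1\lambda,
\]
where $G_1$ is a standard normal variable. Hence $d^{-1}\W(sK_n)\le2\sqrt{Cs}$. Thus (K0) holds in all cases.

\emph{Class \textnormal{(A)}.}
The set $\mathcal K=\{f\in L^2(0,1):\|f\|_E\le1\}$ is closed and convex. Averaging over the $n$ steps preserves $\mathcal K$ and does not increase the distance to $\sigma=\sigma(x)$. So $y=\Pi_{\mathcal K}\sigma$ is a step function. The point $\Pi_{K_n}x$ is obtained by replacing the absolute or singular values $\sigma_i$ by $y_i$. For matrices this follows from Mirsky's inequality $\sum_i(\sigma_i(x)-\sigma_i(x'))^2\le\tr(x-x')^*(x-x')$.

Sign changes and truncation preserve $\mathcal K$, so $0\le y_i\le\sigma_i$. If $i<j$ and $y_i>y_j$, exchanging these values gives another point of $\mathcal K$ at least as close to $\sigma$, which is impossible. If $i<j$ and $\sigma_i-y_i>\sigma_j-y_j$, then $y_i<y_j$, and the exchanged point $y'$ violates $\ip{\sigma-y}{y'-y}\le0$. So $y$ and $\sigma-y$ are nondecreasing. Hence $y=h_\sigma(\sigma)$ for an odd $1$-Lipschitz function $h_\sigma$.

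Let $\xi\in\V$. By the law of large numbers or Voiculescu's theorem, $\E\|\sigma(\xi_n)-f\|_{L^2}^2\to0$ for a deterministic nondecreasing $f\ge0$. Approximate $f$ by its step averages and take a locally uniform subsequential limit of the corresponding functions $h_\sigma$. This gives an odd $1$-Lipschitz $h$ with $\Pi_{\mathcal K}f=h(f)$. For every $\sigma$,
\[
\|\Pi_{\mathcal K}\sigma-h(\sigma)\|_{L^2}\le2\|\sigma-f\|_{L^2}.
\]
So $\Pi_{K_n}\xi_n$ has seminorm distance zero from $h(\xi_n)$, where $h$ acts on the coordinates or the singular values. For vectors, $h(\xi)\in\V$. For matrices, $h(\xi_n)$ is an off-diagonal block of $h\bigl(\begin{smallmatrix}0&\xi_n\\\xi_n^*&0\end{smallmatrix}\bigr)$, so $h(\xi)\in\overline\V$.

\emph{Class \textnormal{(B)}.}
Put $\varphi_n(x)=\frac12\sum_v\dist(x[v],C_v)^2$. Its gradient is a local Lipschitz map, so it is admissible. We prove \eqref{eq:error}. There are finitely many types, so each $C_v$ lies between centered cubes of half-widths $a_0$ and $b_0$.

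Fix $0<\eta\le1$. Call $v$ \emph{bad} if $\dist(x[v],C_v)>\eta$. There are at most $2\varphi_n(x)/\eta^2$ bad vertices. Let $\ell(v)$ be the graph distance from $v$ to the bad set, and put
\[
\chi(v)=\min\{1,\eta(\ell(v)-r)_+\},\qquad c=\frac{1+r(b_0+1)}{a_0},\qquad y=\frac{\chi x}{1+c\eta}.
\]
If $v$ is bad, then $y[v]=0$. Otherwise $x[v]$ is within $\eta$ of some $z\in C_v$. Since $\chi$ is $\eta$-Lipschitz, $(\chi x)[v]$ differs from $\chi(v)z\in C_v$ by at most $\eta+r\eta(b_0+1)=c\eta a_0$ in each coordinate. Hence $(\chi x)[v]\in(1+c\eta)C_v$, and $y\in K_n$.

Where $\chi(v)=1$, we have $|x_v-y_v|\le c\eta(b_0+1)$. All other vertices lie within distance $r+1/\eta$ of the bad set, so their number is $O_\eta(\varphi_n(x))$. At each of them, $|x_v-y_v|^2\le2b_0^2+2\dist(x[v],C_v)^2$. Summing gives \eqref{eq:error}, and Lemma~\ref{lem:penalty} applies. Interleaving two graph sequences with the same limit shows that their profiles agree.

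\emph{Class \textnormal{(C)}.}
Adding the diagonal blocks $\pm X_i/b_0$ to $L(X)$ does not change $K_n$, so we assume they are present. Put $\varphi_n(X)=\frac n2\tr(L(X)-I)_+^2$. This function is convex. Its gradient is formed linearly from the blocks of $(L(X)-I)_+$, so it is admissible.

Fix $\eta>0$. The spectral subspace of $L(X)$ for $(1+\eta,\infty)$ has dimension $\ell\le2\varphi_n(X)/(n\eta^2)$. It is contained in $\mathbb C^q\otimes U$, where $U\subseteq\mathbb C^n$ is spanned by the components of a basis, so $\dim U\le q\ell$. Let $P$ be the orthogonal projection onto $U^\perp$. Then
\[
L(PXP)=(I\otimes P)L(X)(I\otimes P)\preceq(1+\eta)I,
\]
so $Y=PXP/(1+\eta)\in K_n$. Write $X=X'+X''$, where $X_i'$ is $X_i$ with its eigenvalues truncated to $[-b_0,b_0]$. Then
\[
|X''-PX''P|^2\le|X''|^2\le2b_0^2\varphi_n(X),\qquad
|X'-PX'P|^2\le2mnb_0^2q\ell,\qquad
|PXP-Y|\le\eta b_0\sqrt d.
\]
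These three bounds give \eqref{eq:error}, and Lemma~\ref{lem:penalty} completes the proof. \qed

\section{Consistency with known cases}

\emph{Euclidean balls.}
Let $K_n$ have radius $\sqrt d$. Relax the constraints in $w_k(sK_n)$ to $\|y\|^2\le s^2d$ and introduce a multiplier $\lambda$. The maximizer $(Q+\lambda)^{-1}S$ has Gaussian components with equal scalar covariance, so the relaxation changes the value by $o(d)$. Since $\E\|(P_m-P_{m-1})S\|^2=\frac dk(1+O(2^{m-k}))$,
\[
\lim_{n\to\infty}\frac{w_k(sK_n)}d=\inf_{\lambda\ge0}\Bigl\{\frac{\lambda s^2}2+\frac1{2k}\sum_{m=0}^k\frac{1+O(2^{m-k})}{\lambda+(m+1)/k}\Bigr\}.
\]
Letting $k\to\infty$ gives $\Lambda(s)=\frac12\inf_{\lambda>0}\{\lambda s^2+\log(1+1/\lambda)\}$. In \eqref{eq:g} the optimum is at $\lambda=(1-\alpha)/\alpha$ and $s^2=\alpha/\lambda$, and
\[
g(\alpha)=\frac\alpha2\log(2\pi e)-\alpha\log\alpha-\frac{1-\alpha}2\log(1-\alpha).
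\]
This is the profile computed in \cite{KMP}.

\emph{Orlicz balls.}
Let $K_n=\{x:\sum_iM(x_i)\le n\rho\}$, with $M$ finite, even, convex, and vanishing only at $0$. This is a sequence of class (A), and here $\Lambda$ can be computed directly. Put $h(x)=\max_y\{xy-y^2/2-\lambda M(y/s)\}$, and let $y(x)$ be the maximizer. Then
\[
\Lambda(s)=\inf_{\lambda>0}\{\lambda\rho+\log\E\,e^{h(G_1)}\}.
\]
The upper bound follows from $f_{sK_n}(x)\le\lambda\rho n+\sum_ih(x_i)$. The objective is coercive in $\lambda$. At its minimizer, $M(y(x)/s)$ has mean $\rho$ under the Gaussian law tilted by $e^h$. The law of large numbers under this tilt, together with \eqref{eq:wills} and \eqref{eq:sub}, gives the lower bound.

For the differentiable functions $M$ of \cite{Sadok}, substitute $x=su+\lambda M'(u)/s$ and put $\theta=\lambda^2/(2s^2)$. With the integrals $Z=\int e^{-\lambda M-\theta M'^2}$ and $B=\int M''e^{-\lambda M-\theta M'^2}$ of that paper,
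\[
\E\,e^{h(G_1)}=\frac{sZ+\lambda B/s}{\sqrt{2\pi}}.
\]
By the identities in \cite[Lemma~4.2]{Sadok}, the derivative of its logarithm in $\log s$ is $\lambda Z/(\lambda Z+2\theta B)$, which increases with $s$. For fixed $\lambda$, the infimum over $s$ in \eqref{eq:g} is therefore attained where $2\alpha\theta B=(1-\alpha)\lambda Z$. This is Sadok's first optimality equation, and substituting it yields \cite[Theorem~2.1]{Sadok}.

\section{Concluding remarks}

\emph{The error term.}
The middle expression in \eqref{eq:mainbar} is optimal up to the constant. For $K=[-R,R]$ and fixed $k$, the width $\overline w_k(K)$ stays bounded as $R\to\infty$, while $\W(K)$ and $\W(K/\sqrt k)$ are both asymptotic to $\log R$. Sequences violating (K0) can hide an exponential factor in a few very long directions in this way, and Theorem~\ref{thm:profile} does not cover them.

\emph{Closed forms.}
In classes (B) and (C), the proof of Proposition~\ref{prop:criterion} expresses $\Lambda$ through quadratic programs in the Hilbert space obtained from $\overline\V$. We do not have closed forms for their values in general.

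\emph{Curvature measures.}
Limit laws for curvature measures are known for $\ell_p$ balls \cite{KMP}. The maximizer in Proposition~\ref{prop:mart} is the natural starting point for such laws in the three classes above. We have not proved them here.

\end{document}
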